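# Optimal bounds for power averaging in conduit networks with random conductivities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Power averaging of the effective conductivity is examined on arbitrary finite random resistor networks, without any mean-field closure. The exponent $\omega$ is an average of resistance distances weighted by dissipation. For log-normal conductivities of log-variance $\sigma^2$, the logarithmic error of the power average is proved to be at most $\frac{25}{128}\sigma^4$, for every network and every $\sigma$. The constant is optimal. For any distribution with finite arithmetic mean and nonzero harmonic mean, the set of effective conductivities compatible with a given exponent is determined exactly. The recently proposed edge-counting exponent is shown to be inexact on the diluted square lattice, already at first order in the dilution.

**Keywords:** random network, power averaging, resistance distance, optimal bounds, percolation

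## I. Introduction

Flow through karst conduits, fractures and pores is often modeled by a random resistor network (RRN), in which both the geometry and the edge conductivities are disordered. A common way to remove the second disorder is to replace each conductivity $T$ by a power average $\langle T^\omega\rangle^{1/\omega}$. The rule goes back to Landau, Lifshitz and Matheron [2,3], and was studied numerically on diluted lattices in [4].

Colecchio, Le Gall and Noetinger [1] related the exponent to the resistance distance. For log-normal conductivities on a network with $N_p$ active nodes and $N_E$ active edges, they proposed

$$
T^{\rm eff}(\sigma^2)\approx T^{\rm eff}(0)\,e^{\omega\sigma^2/2},\qquad \omega\approx1-2N_p/N_E. \tag{1}
$$

Their argument combines a second-order expansion, a trace-matching criterion and a mean-field closure. It provides no error estimate.

Controlled expansions are available on regular lattices [5–7]. For a related lattice model at small contrast, the inverse of the averaged Green's function is also well understood [8], and the sharp algebraic decay of its kernel was obtained recently [9]. These results use translation invariance, so they do not cover a given irregular network or a critical percolation cluster.

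A second line of work gives variational bounds for composites, including cell materials with independent cells [10–13]. Milton showed that hierarchical microstructures realize the coherent potential approximation [14]. We borrow one-cell trial fields from the former works and iterated embedding from the latter.

The present paper determines how accurate power averaging is over all networks. The correct exponent follows from an elementary second derivative. The two main results are, to our knowledge, new:

- a sharp bound on the drift of this exponent with the variance, which gives the optimal uniform error in the exponential law (1);
- the exact range of effective conductivities at a given exponent, for a general conductivity distribution.

Section II states the bounds. Section III constructs networks that saturate them, and Sec. IV draws the consequences. The longer proofs are in the appendices.

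## II. Theoretical considerations

### A. Model and notations

Consider a finite connected graph with oriented edges $e\in E$ and conductivities $T_e>0$. Multiple edges are allowed. The conductance is

$$
C(T)=\min_{v\in v^0+\mathcal V}\sum_eT_ev_e^2, \tag{2}
$$

where $\mathcal V$ is a subspace of $\mathbb R^E$ and $v^0\notin\mathcal V$. This covers three usual forcings:

1. **Inlet and outlet.** Each is merged into one node, and $v$ ranges over the gradients of potentials with unit drop between them.
2. **Prescribed sources $Q$ of zero sum.** Here $v=\nabla h$ with $Q\cdot h=1$, and $1/C$ is the dissipated power.
3. **Periodic conditions.** Here $v^0$ is the imposed gradient and $\mathcal V$ is the space of periodic gradients.

If $v$ is the minimizer, put $j_e=\sqrt{T_e/C}\,v_e$. The weight $w_e=j_e^2$ is the fraction of the power dissipated in $e$, so $\sum_e w_e=1$. The sum $W=\sum_e w_e^2$ is familiar from resistance noise [15].

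Let $Y$ be the orthogonal projection onto $T^{1/2}\mathcal V$. Minimality gives $Yj=0$. Define

$$
\Pi=Y+jj^\top,\qquad S=I-Y-\Pi,\qquad a_e=S_{ee}.
$$

Then $\Pi$ is a projection, $Sj=0$ and $S^2=I-jj^\top$. For the first two forcings, $\Pi$ is the symmetrized transfer current matrix [16], and $\Pi_{ee}=T_eR_e$, where $R_e$ is the resistance distance between the ends of $e$.

The exponent will be given by

$$
\Omega(T)=\sum_ew_ea_e=1-2\sum_ew_e\Pi_{ee}+W. \tag{3}
$$

We also use the probability measure

$$
\mu=\sum_ew_e\,\mathrm{Unif}[a_e-w_e,\;a_e+w_e]. \tag{4}
$$

Its mean is $\Omega$. It is supported in $[-1,1]$, because the endpoints in (4) are $1-2\Pi_{ee}$ and $1-2Y_{ee}$.

### B. Averaging procedure

Fix the geometry and reference conductivities $c_e>0$. Let $T_e=c_e\xi_e$, where the $\xi_e$ are independent copies of a positive variable $\xi$ with

$$
A=\langle\xi\rangle<\infty,\qquad H=\langle\xi^{-1}\rangle^{-1}>0.
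$$

Set

$$
X=\frac{C(c\xi)}{C(c)},\qquad G=\exp\langle\log X\rangle,\qquad \omega=\Omega(c).
$$

For a self-averaging network, $G$ is the ratio $T^{\rm eff}(\sigma^2)/T^{\rm eff}(0)$ in (1). Unless stated otherwise, $j,Y,\Pi$ and $\mu$ are evaluated at $T=c$.

**Theorem 1.** *Let $\log\xi$ be a centered Gaussian variable of variance $t=\sigma^2$, and put $\omega(t)=\langle\Omega(c\xi)\rangle$. For every network and every $t\ge0$,*

$$
\frac{d\log G}{dt}=\frac{\omega(t)}2,\qquad -B(-\omega(t))\le2\,\omega'(t)\le B(\omega(t)), \tag{5}
$$

*where*

$$
B(a)=\begin{cases}(1-a^2)(1-2a),&-1\le a\le-\tfrac12,\\[2pt] \tfrac12(1-a)(3+2a),&-\tfrac12\le a\le1.\end{cases}
$$

*Consequently,*

$$
\boxed{\ \Big|\log G-\frac{\omega\sigma^2}{2}\Big|\le\frac{25}{128}\,\sigma^4\ } \tag{6}
$$

The proof is in Appendix A. The first equation in (5) is an exact replacement for the mean-field differential equation of [1]. The inequalities bound the drift that the closure neglects.

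Nothing in (6) depends on size, degree or dimension. It therefore holds for every conducting realization of a percolation network, including at the threshold.

### C. Bounds for a general conductivity distribution

Introduce the Hashin–Shtrikman mean [10]

$$
M(g)=\Big\langle\frac1{\xi+g}\Big\rangle^{-1}-g=\frac{\langle\xi/(\xi+g)\rangle}{\langle1/(\xi+g)\rangle}.
$$

It is continuous and nondecreasing on $[0,\infty]$, with $M(0)=H$ and $M(\infty)=A$. For $a\in[-1,1]$, define

$$
u(a)=M\Big(A\,\frac{1+a}{1-a}\Big),\qquad l(a)=M\Big(H\,\frac{1+a}{1-a}\Big). \tag{7}
$$

Let $m_+$ be the least concave majorant of $u$, and let $1/m_-$ be the least concave majorant of $1/l$. These functions depend only on the law of $\xi$.

**Theorem 2.** *For every finite network,*

$$
m_-(\omega)\le\Big(\int\frac{d\mu}{l}\Big)^{-1}\le G\le\int u\,d\mu\le m_+(\omega). \tag{8}
$$

The proof is in Appendix B. On a large full hypercubic lattice in dimension $D$, $\mu$ concentrates at $1-2/D$. The inner bounds then take the classical form for independent cells [12,13]. Theorem 2 requires neither homogeneity nor a large-size limit.

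### D. The averaged Laplacian

The same argument controls the matrix $\mathbf L^{\rm eff}=\langle\mathbf L[c\xi]^{-1}\rangle^{-1}$ studied in [1]. Here $\mathbf L[T]$ is the positive weighted Laplacian, acting on vectors of zero sum.

**Proposition 3.** *With $b_e=1-2c_eR_e$, the following inequalities hold between quadratic forms:*

$$
\mathbf L[c_e\,l(b_e)]\preceq\mathbf L^{\rm eff}\preceq\mathbf L[c_e\,u(b_e)]. \tag{9}
$$

In the log-normal case, Appendix C shows that both $l(b)$ and $u(b)$ equal $e^{b\sigma^2/2+O(\sigma^4)}$ as $\sigma\to0$, uniformly in $b$. The edgewise power average proposed in [1] is thus correct within a factor $1+O(\sigma^4)$, simultaneously for all potentials and all graphs.

## III. Construction of extremal networks

### A. Generation by substitution

All networks in this section have an inlet and an outlet. Call a pair $(\omega,m)$ a *material* if there is a sequence of networks along which

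$$
\Omega(c)\to\omega,\qquad W\to0,\qquad X\to m\ \text{ in probability}.
$$

Materials form a closed set, by a diagonal argument. Multiplying all $c_e$ by a constant changes none of these quantities, so a material can be given any reference conductance.

The trial vector $j$ in the variational principles (B1) gives

$$
X\le\sum_ew_e\xi_e,\qquad X^{-1}\le\sum_ew_e\xi_e^{-1}. \tag{10}
$$

Hence $X$, $1/X$ and $\log X$ are uniformly integrable over all networks. For a material, it follows that $G\to m$ and $H\le m\le A$.

Now replace each edge $i$ of a network by an independent network of the same reference conductance, with parameters $\Omega_i,W_i$. By (A3), $\Omega$ and $W$ are the Laplacian and the squared gradient of $\log C$ in the variables $\log T_e$. The chain rule gives

$$
\Omega=\sum_iw_i(\Omega_i+a_iW_i),\qquad W=\sum_iw_i^2W_i, \tag{11}
$$

where $w_i,a_i$ refer to the outer network. A single edge has $\Omega_i=0$ and $W_i=1$.

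By the law of large numbers, many edges in parallel give the material $(1,A)$, and many edges in series give $(-1,H)$. By (11), two materials in parallel give any convex combination of their pairs $(\omega,m)$. In series, they give any convex combination of their pairs $(\omega,1/m)$.

### B. A balanced bridge

Fix $\gamma,\varepsilon>0$, a value $m_0\in\{A,H\}$ and a material $(\omega,m)$. Build a Wheatstone bridge with inlet $s$, outlet $s'$ and inner nodes $1,2$ as follows.

| Branch | Reference conductance | Content |
|---|---|---|
| $1s'$ | $1$ | one random edge $\xi$ |
| $s1$ | $\varepsilon$ | material $(\omega,m)$ |
| $s2$ | $1$ | material $(\omega,m)$ |
| $2s'$ | $1/\varepsilon$ | material $(\omega,m)$ |
| $12$ | $\gamma$ | $(1,A)$ if $m_0=A$, and $(-1,H)$ if $m_0=H$ |

The reference bridge is balanced and has conductance one. Branch $12$ dissipates nothing, and the single edge has weight $\eta=\varepsilon^2/(1+\varepsilon)^2$.

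Short the terminals together. The rest of the bridge then presents to the single edge the conductance

$$
g_0=\varepsilon+\Big[\frac1\gamma+\frac{\varepsilon}{1+\varepsilon}\Big]^{-1}
$$

in the reference state. When the materials take their limiting values, this becomes

$$
g(m)=\varepsilon m+\Big[\frac1{\gamma m_0}+\frac{\varepsilon}{(1+\varepsilon)m}\Big]^{-1}.
$$

At $\xi=m$ the limiting bridge is still balanced and has conductance $m$. For general $\xi$, Norton's theorem gives the drop across the single edge as $\sqrt\eta\,(m+g)/(\xi+g)$, with $g=g(m)$. The derivative of the conductance with respect to $\xi$ is the square of this drop. Integrating,

$$
X_{\rm cell}=m+\eta\,\frac{(\xi-m)(m+g)}{\xi+g}.
$$

The single edge has $Y_{ee}=1/(1+g_0)$. Put $a_*=(g_0-1)/(g_0+1)$, so that $a_e=a_*-\eta$. Equation (11) gives the limits

$$
\Omega_{\rm cell}=(1-\eta)\omega+\eta a_*-\eta^2,\qquad W_{\rm cell}=\eta^2.
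$$

Place $N$ independent bridges in parallel. The result has $\Omega=\Omega_{\rm cell}+(1-1/N)W_{\rm cell}$ and $W=W_{\rm cell}/N$. Take the limit in the branches first and then let $N\to\infty$. A diagonal sequence yields the new material

$$
\big((1-\eta)\omega+\eta a_*,\ \Phi(m)\big),\qquad \Phi(m)=\langle X_{\rm cell}\rangle. \tag{12}
$$

### C. Iteration

The map $\Phi$ is continuous, and it is nondecreasing by Rayleigh monotonicity. Iterate (12) starting from $(1,A)$.

The first coordinate converges to $a_*$. The second stays in $[H,A]$, since every iterate is a material. In particular $\Phi(A)\le A$, so the second coordinate decreases to a fixed point $m_*$. The fixed-point equation is

$$
\Big\langle\frac{\xi-m_*}{\xi+g(m_*)}\Big\rangle=0,\qquad\text{that is,}\qquad m_*=M(g(m_*)).
$$

As $\varepsilon\to0$, we have $g_0\to\gamma$ and $g(m)\to\gamma m_0$, uniformly for $m\in[H,A]$. Choose $\gamma=(1+a)/(1-a)$. Since materials form a closed set,

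$$
(a,u(a))\ \text{ and }\ (a,l(a))\ \text{ are materials for every } a\in[-1,1]. \tag{13}
$$

The construction can also be carried out with all $c_e=1$. Take the parameters rational, and perform each rescaling with a rectangular series–parallel array of independent copies. By (11), this changes $\Omega$ by $O(W)$ and does not increase $W$. The value of $X$ for the array lies between the harmonic and arithmetic means over the copies, and both tend to $m$ by uniform integrability.

## IV. Results

### A. Attainable effective conductivities

**Theorem 4.** *For any law with $A<\infty$ and $H>0$, the closure of the set of pairs $(\omega,G)$ over all finite networks is exactly*

$$
\{(\omega,m):\ -1\le\omega\le1,\ \ m_-(\omega)\le m\le m_+(\omega)\}. \tag{14}
$$

*Every point of this region is a material.*

*Proof.* The region is closed, and Theorem 2 places every pair in it.

Conversely, each point on the graph of the least concave majorant of a continuous function on $[-1,1]$ is a convex combination of two points on the graph of that function. By (13), parallel combinations therefore give $(\omega,m_+(\omega))$, and series combinations give $(\omega,m_-(\omega))$. Parallel combinations of these two materials fill the interval between them. ∎

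No bound that uses only the exponent and the conductivity distribution can therefore improve on the outer bounds in (8).

### B. Optimality in the log-normal case

Appendix C shows that, as $t\to0$,

$$
\log m_\pm(\omega)=\frac{\omega t}2\pm\frac{B(\pm\omega)}8\,t^2+O(t^3). \tag{15}
$$

The maximum of $B$ is $B(-\frac14)=\frac{25}{16}$. For each $t$, Theorem 4 supplies networks whose pairs $(\omega,G)$ approach $(-\frac14,m_+(-\frac14))$. Letting $t\to0$ proves that **the constant $25/128$ in (6) cannot be lowered**.

Nor can $B$ be replaced in (5) by a continuous function that is smaller at some point. Integrating the resulting inequality over a short interval of $t$ would contradict (15).

At large variance, series and parallel combinations of $(1,A)$ and $(-1,H)$ already give

$$
\frac{m_+(\omega)}{m_-(\omega)}\ge1+(1-\omega^2)\sinh^2(\sigma^2/2).
$$

For $|\omega|<1$, no formula involving only $\omega$ and $\sigma$ can then be accurate on all networks.

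### C. Power average exponent of percolation networks

For the first two forcings, Foster's theorem [17] states that $\sum_ec_eR_e=N_p-1$. Equation (3) becomes

$$
\omega=1-2\,\frac{N_p-1}{N_E}+W-2\sum_e\Big(w_e-\frac1{N_E}\Big)c_eR_e. \tag{16}
$$

Apart from finite-size terms, the exponent in (1) thus omits the correlation between dissipation and resistance distance.

The omission can be as large as possible. Join the inlet and outlet by $n$ parallel unit edges and by one path of $n^2$ unit edges. Then $\omega\to1$, whereas $1-2N_p/N_E\to-1$.

It also matters on the lattices for which (1) was proposed.

**Proposition 5.** *On the periodic $n\times n$ square lattice with $c_e=1$ and a horizontal mean gradient, retain each edge independently with probability $p$. Let $\omega_n(p)$ be the mean of $\omega$, counted as zero for nonconducting configurations. Then $\omega_n(1)=0$ and*

$$
\omega_n'(1)=1+16\sum_{e\ne f}Y_{ef}^4+O(n^{-2})\ \ge\ \frac{29}{27}-O(n^{-2}), \tag{17}
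$$

*where $f$ is any fixed edge and $Y$ refers to the full lattice.*

The proof is in Appendix D. Formula (1) predicts the limiting slope $1$.

Evaluating (3) does not require all the resistance distances. As in the random projection method of [18], take a standard Gaussian vector $z\in\mathbb R^E$ and obtain $\Pi z$ from one additional linear solve. Then

$$
1+W-2\sum_ew_e(\Pi z)_e^2
$$

has mean $\omega$ and variance $8\sum_{e,f}w_ew_f\Pi_{ef}^2$. This variance is at most $8W$, because $2w_ew_f\le w_e^2+w_f^2$ and $\sum_f\Pi_{ef}^2\le1$. It is small whenever the dissipation is spread over many edges.

## V. Conclusions and discussion

- With the exponent (3), the exponential law of [1] holds on every finite network with logarithmic error at most $\frac{25}{128}\sigma^4$. The constant is optimal.
- This guarantees an accuracy of about 5% at $\sigma^2=\frac12$ and 22% at $\sigma^2=1$. At large variance the bound remains true but is weak, and (8) should be used instead.
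- For a general distribution, the effective conductivities compatible with a given exponent are exactly those in (14).
- The edgewise power average of [1] approximates the averaged Laplacian uniformly over graphs at small variance. The edge-counting exponent has no such guarantee.

The optimality statements concern the class of all networks. A particular lattice may follow the power average much more closely than the extremal networks do.

## VI. Perspectives

- The extremal networks have unbounded degrees and many scales. The attainable region for subgraphs of a fixed lattice remains to be determined.
- Proposition 5 concerns the slope at $p=1$. The behavior of (3) near the percolation threshold is not determined here.
- Spatially correlated conductivities would bring the off-diagonal second derivatives of $\log C$ into (5), and would require a new estimate.

## Appendix A: Proof of Theorem 1

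Write $x_e=\log T_e$, $\Lambda(x)=\log C$ and $\Delta=\sum_e\partial_e^2$. In this appendix all matrices are evaluated at a general $T$.

**Derivatives.** For a subspace with basis matrix $V$, let $Z=\det(V^\top TV)$. Let $P=T^{1/2}V(V^\top TV)^{-1}V^\top T^{1/2}$ be the associated projection. Direct differentiation gives

$$
\partial_e\log Z=P_{ee},\qquad \partial_kP_{ef}=\tfrac12(\delta_{ke}+\delta_{kf})P_{ef}-P_{ek}P_{kf}. \tag{A1}
$$

In particular, each derivative of $\log Z$ of positive order is bounded.

With $U=I-2P$, the Hessian of $\log Z$ is $K_{ef}=(\delta_{ef}-U_{ef}^2)/4$. We have

$$
\partial_fU_{ee}=-2K_{ef},\qquad \partial_fK_{ee}=U_{ee}K_{ef},\qquad \partial_fK_{ef}=\partial_eK_{ff}=U_{ff}K_{ef}.
$$

Hence $\partial_f^2K_{ee}=U_{ee}U_{ff}K_{ef}-2K_{ef}^2$. Summing over $e$ and $f$,

$$
\Delta^2\log Z=\frac12\sum_eU_{ee}^2-\frac14\sum_{e,f}U_{ee}U_{ff}U_{ef}^2-\frac18\sum_{e,f}U_{ef}^4-\frac{|E|}8. \tag{A2}
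$$

By the Schur complement formula, $C$ is the ratio of the determinants $Z$ for $\mathcal V+\mathbb Rv^0$ and for $\mathcal V$. The corresponding matrices $U$ are $S-jj^\top$ and $S+jj^\top$. Therefore

$$
\partial_e\Lambda=w_e,\qquad\partial_e^2\Lambda=w_ea_e,\qquad\Delta\Lambda=\Omega. \tag{A3}
$$

Subtracting the two instances of (A2) gives

$$
\Delta^2\Lambda=-2\Omega+\sum_{e,f}S_{ef}^2(w_ea_f+j_ej_fS_{ef})+(aj)^\top S(aj)+\Omega W+2(wj)^\top S(wj),
$$

where $aj$ and $wj$ are componentwise products.

Put $\psi(a)=2a^3-2a$. By (4),

$$
\int\psi\,d\mu=\sum_ew_e\,(2a_e^3-2a_e+2a_ew_e^2).
$$

Separating the diagonal terms of the double sum and of the last quadratic form, we obtain

$$
\Delta^2\Lambda=\int\psi\,d\mu+I_1+I_2+I_3,
$$

with

$$
I_1=(aj)^\top S(aj),\qquad I_2=\sum_{e\ne f}S_{ef}^2(w_ea_f+j_ej_fS_{ef}),\qquad I_3=\Omega W+2\sum_{e\ne f}j_e^3S_{ef}j_f^3.
$$

**Estimate of $I_1$.** Since $Sj=0$, we may replace $aj$ by $(a-\Omega)j$. As $\|S\|\le1$,

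$$
|I_1|\le\sum_ew_ea_e^2-\Omega^2.
$$

**Estimate of $I_2$.** An unordered pair $\{e,f\}$ contributes

$$
S_{ef}^2\,\begin{pmatrix}j_f&j_e\end{pmatrix}\begin{pmatrix}a_e&S_{ef}\\S_{ef}&a_f\end{pmatrix}\begin{pmatrix}j_f\\j_e\end{pmatrix}.
$$

The middle matrix is a principal submatrix of $S$, so its norm is at most one. Using $\sum_fS_{ef}^2=1-w_e$,

$$
|I_2|\le\sum_{e\ne f}w_eS_{ef}^2=1-W-\sum_ew_ea_e^2.
$$

**Estimate of $I_3$.** For either sign, the matrix $F=I\mp S$ is positive semidefinite. Put

$$
d=\sum_ew_e^3F_{ee},\qquad r=\sum_{e\ne f}j_e^3F_{ef}j_f^3.
$$

Positivity gives $-r\le d$. The inequality $|F_{ef}|\le\sqrt{F_{ee}F_{ff}}$ and Cauchy–Schwarz give

$$
-r\le\Big(\sum_ew_e\sqrt{w_eF_{ee}}\Big)^2-d\le W(1\mp\Omega)-d.
$$

Adding the two bounds yields $-2r\le W(1\mp\Omega)$, which is $\pm I_3\le W$.

**Combination.** The three estimates add up to

$$
\Big|\Delta^2\Lambda-\int\psi\,d\mu\Big|\le1-\Omega^2. \tag{A4}
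$$

The function $\psi$ is concave on $[-1,0]$, and

$$
\tfrac12(1-a)-\psi(a)=\tfrac12(1-a)(2a+1)^2\ge0\quad\text{on }[-1,1].
$$

Its least concave majorant $\hat\psi$ therefore equals $\psi$ on $[-1,-\frac12]$ and $(1-a)/2$ on $[-\frac12,1]$. Thus $B(a)=1-a^2+\hat\psi(a)$, and $B$ is concave. Since $\mu$ has mean $\Omega$ and $\psi$ is odd, Jensen's inequality and (A4) give

$$
-B(-\Omega)\le\Delta^2\Lambda\le B(\Omega). \tag{A5}
$$

Averaging over $\xi$ applies the heat semigroup with generator $\Delta/2$. The derivatives of $\Lambda$ are bounded, so

$$
\frac{d\langle\Lambda\rangle}{dt}=\tfrac12\langle\Omega\rangle,\qquad\omega'(t)=\tfrac12\langle\Delta^2\Lambda\rangle.
$$

Averaging (A5) and using the concavity of $B$ proves (5). Finally, $0\le B\le25/16$ gives $|d^2\log G/dt^2|\le25/64$. Taylor's formula gives (6). ∎

## Appendix B: Variational estimates

### 1. A trial field

**Lemma.** *Let $\Gamma$ be a symmetric matrix with $0\preceq\Gamma\preceq I$, and let $v$ be a deterministic vector. There is a random vector $z$, with each $z_e$ a centered function of $\xi_e$, such that*

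$$
\Big\langle\sum_e\xi_e(v+\Gamma z)_e^2+A\,z^\top(\Gamma-\Gamma^2)z\Big\rangle=\sum_ev_e^2\,u(1-2\Gamma_{ee}).
$$

*Proof.* Write $q_e=\Gamma_{ee}$. If $q_e=0$, row $e$ of $\Gamma$ vanishes. We then take $z_e=0$, and the edge contributes $Av_e^2=u(1)v_e^2$.

Otherwise, set

$$
g_e=A\,\frac{1-q_e}{q_e},\qquad\varphi_e=\frac{M(g_e)+g_e}{\xi_e+g_e}-1,\qquad z_e=\frac{v_e\varphi_e}{q_e}.
$$

Then $\langle\varphi_e\rangle=0$. By independence, the terms associated with $e$ sum to

$$
v_e^2\langle\xi_e(1+\varphi_e)^2\rangle+A\langle z_e^2\rangle\Big[\sum_{f\ne e}\Gamma_{fe}^2+q_e-(\Gamma^2)_{ee}\Big].
$$

The bracket equals $q_e(1-q_e)$. The expression is therefore

$$
v_e^2\big[\langle(\xi_e+g_e)(1+\varphi_e)^2\rangle-g_e\big]=v_e^2M(g_e),
$$

as required. The variable $z_e$ is bounded if $q_e<1$. If $q_e=1$, row $e$ of $\Gamma$ is a coordinate vector and the term containing $\langle z_e^2\rangle$ is absent. ∎

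### 2. Duality

The Dirichlet and Thomson principles read

$$
X=\min_{v\in j+\operatorname{ran}Y}\sum_e\xi_ev_e^2,\qquad\frac1X=\min_{v'\in j+\ker\Pi}\sum_e\frac{{v'_e}^2}{\xi_e}. \tag{B1}
$$

The first is a rescaling of (2). The second follows from $v\cdot v'=1$ and Cauchy–Schwarz, with equality at $v'=\xi v/X$ for the minimizing $v$.

The second problem has the same form as the first, with $\xi$ replaced by $1/\xi$ and $Y$ by $I-\Pi$. This replaces $a_e$ by $-a_e$ and reflects $\mu$.

Let a star denote quantities built from $1/\xi$. The mean $M(g)$ is characterized by $\langle(\xi-M)/(\xi+g)\rangle=0$, which gives $M^*(g)=1/M(1/g)$. Hence

$$
u^*(a)=1/l(-a). \tag{B2}
$$

### 3. Proof of Theorem 2

For $0<\theta<1$, put

$$
\Gamma=Y+\theta jj^\top,\qquad U_\theta=\sum_ew_e\,u\big(a_e+(1-2\theta)w_e\big).
$$

Let $m=\int_0^1U_\theta\,d\theta=\int u\,d\mu$, so that $m\le A$. Set $\kappa=m(1-\theta)/\theta$.

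Minimizing first at fixed $j\cdot v$ shows that

$$
\frac{X\kappa}{X+\kappa}=\min_{v\in\operatorname{ran}\Pi}\Big[\sum_e\xi_ev_e^2+\kappa(1-j\cdot v)^2\Big].
$$

Insert $v=\lambda(j+\Gamma z)$, where $\lambda$ is a constant and $z$ is given by the lemma for the vector $j$. The last term has mean

$$
\kappa(1-\lambda)^2+\lambda^2\kappa\theta^2\langle(j\cdot z)^2\rangle.
$$

We have $\kappa\theta^2\le A\theta(1-\theta)$ and $\Gamma-\Gamma^2=\theta(1-\theta)jj^\top$. The lemma therefore bounds the total mean by $\lambda^2U_\theta+\kappa(1-\lambda)^2$. Optimizing over $\lambda$,

$$
\Big\langle\frac{X\kappa}{X+\kappa}\Big\rangle\le\frac{U_\theta\kappa}{U_\theta+\kappa}.
$$

Now consider

$$
\rho_\theta(x)=\frac{x-m}{m+\theta(x-m)}=\frac{x-m}{\theta(x+\kappa)}.
$$

This is an increasing affine function of $x\kappa/(x+\kappa)$, and $\rho_\theta(x)\le(x-m)/m$. Thus

$$
\langle\rho_\theta(X)\rangle\le\rho_\theta(U_\theta)\le\frac{U_\theta-m}{m}.
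$$

Since $\int_0^1\rho_\theta(x)\,d\theta=\log(x/m)$, integration over $\theta$ gives $\langle\log(X/m)\rangle\le0$. Fubini's theorem applies because the sign of $\rho_\theta(X)$ does not depend on $\theta$ and $\log X$ is integrable.

This proves $G\le\int u\,d\mu$. Applying it to the dual problem and using (B2) gives $1/G\le\int d\mu/l$. The outer bounds in (8) follow from Jensen's inequality. ∎

### 4. Proof of Proposition 3

Let $\Pi$ project onto all vectors $\sqrt c\,\nabla h$, so that $1-2\Pi_{ee}=b_e$. Fix sources $Q$ of zero sum.

For a deterministic potential $h$, apply the lemma with $\Gamma=\Pi$ and $v=\sqrt c\,\nabla h$. Write $\Pi z=\sqrt c\,\nabla\chi$ with $\langle\chi\rangle=0$. Averaging the inequality

$$
Q^\top\mathbf L^{-1}Q\ge2Q\cdot(h+\chi)-(h+\chi)^\top\mathbf L(h+\chi)
$$

gives

$$
Q^\top\langle\mathbf L^{-1}\rangle Q\ge2Q\cdot h-h^\top\mathbf L[c\,u(b)]\,h.
$$

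Maximizing over $h$ yields $\langle\mathbf L^{-1}\rangle\succeq\mathbf L[c\,u(b)]^{-1}$.

Next, let $i$ be a deterministic flow with divergence $Q$. Apply the lemma to $1/\xi$, with $\Gamma=I-\Pi$ and $v=i/\sqrt c$. The flow $\sqrt c\,(v+\Gamma z)$ has the same divergence. Thomson's principle and (B2) give

$$
Q^\top\langle\mathbf L^{-1}\rangle Q\le\sum_e\frac{i_e^2}{c_e\,l(b_e)}.
$$

Minimizing over $i$ yields $\langle\mathbf L^{-1}\rangle\preceq\mathbf L[c\,l(b)]^{-1}$. Inverting both inequalities proves (9). ∎

## Appendix C: Expansion for log-normal conductivities

Here $A=1/H=e^{t/2}$. Put $\zeta=\xi/A-1$, $\nu=e^t-1$ and $q=(1-a)/2$. Then

$$
\frac{u(a)}A=1+\frac{\langle\zeta/(1+q\zeta)\rangle}{\langle1/(1+q\zeta)\rangle}.
$$

We have $\langle\zeta\rangle=0$ and $\langle\zeta^2\rangle=\nu$. Both $\langle\zeta^3\rangle$ and $\langle\zeta^4\rangle$ equal $3\nu^2+O(\nu^3)$. Both $\langle\zeta^5\rangle$ and $\langle\zeta^6(1+A/\xi)\rangle$ are $O(\nu^3)$.

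Since $0<(1+q\zeta)^{-1}\le1+A/\xi$, finite geometric expansions give, uniformly in $q$,

$$
u(a)/A=1-q\nu+(3q^2-2q^3)\nu^2+O(\nu^3).
$$

On the other hand, $(1-q)+qH/A=1-q\nu+q\nu^2+O(\nu^3)$. The coefficients of $\nu^2$ differ by $-q(1-q)(1-2q)=\psi(a)/8$. Hence

$$
u(a)=\cosh\frac t2+a\sinh\frac t2+\frac{\psi(a)}8\,t^2+O(t^3).
$$

The first two terms are affine in $a$ and the remainder is uniform. Taking the least concave majorant therefore replaces $\psi$ by $\hat\psi$. Taking logarithms,

$$
\log m_+(\omega)=\frac{\omega t}2+\frac{1-\omega^2+\hat\psi(\omega)}8\,t^2+O(t^3).
$$

Finally, $\xi$ and $1/\xi$ have the same law. By (B2), $l(a)=1/u(-a)$ and $m_-(\omega)=1/m_+(-\omega)$. This proves (15).

## Appendix D: The weakly diluted square lattice

On the full torus, $Y$ has rank $n^2-1$ and all $2n^2$ edges are equivalent. Thus $Y_{ee}=y=\frac12-\frac1{2n^2}$. Also, $j_e=1/n$ on horizontal edges and $j_e=0$ on vertical edges. Hence $\Omega=1-2y-W=0$.

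Delete an edge $f$. The Sherman–Morrison formula gives, for $e\ne f$,

$$
\tilde Y_{ee}=y+\frac{Y_{ef}^2}{1-y},\qquad
\tilde j_e=\frac{j_e+Y_{ef}\,j_f/(1-y)}{\sqrt{1-w_f/(1-y)}}.
$$

We have $\sum_{e\ne f}Y_{ef}^2=y(1-y)$ and $\sum_{e\ne f}Y_{ef}j_e=-yj_f$. Expanding $\sum_e\tilde j_e^4$ with these identities shows that $\tilde W-W=O(n^{-4})$.

The derivative $\omega_n'(1)$ is the sum over $f$ of the decrease in $\Omega$ caused by deleting $f$. Therefore

$$
\omega_n'(1)=\frac2{1-y}\sum_f\sum_{e\ne f}Y_{ef}^2\Big(j_e+\frac{Y_{ef}\,j_f}{1-y}\Big)^2+O(n^{-2}).
$$

On expanding the square, the two squared terms give $1$ and $16\sum_{e\ne f}Y_{ef}^4$, up to $O(n^{-2})$.

The cross term is a bounded multiple of $\sum_{r\ne0}Y(r)^3$, where $Y(r)$ is the entry between two horizontal edges at displacement $r$:

$$
Y(r)=\frac1{n^2}\sum_{k\ne0}e^{ik\cdot r}\,\frac{\sin^2(k_1/2)}{\sin^2(k_1/2)+\sin^2(k_2/2)}.
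$$

For $r\ne0$, this formula gives $Y(r_1,r_2)+Y(r_2,r_1)=-n^{-2}$. Since $\sum_rY(r)^2\le1$, the cubic sum is $O(n^{-2})$. This proves the equality in (17).

The column $Y_{\cdot f}$ is the current produced by a unit source and sink at the ends of $f$. The edge $f$ carries $y$, so the three other edges at each end carry a total of $1-y\ge\frac12$. For $n\ge3$ these six edges are distinct, and convexity gives

$$
16\sum_{e\ne f}Y_{ef}^4\ge16\cdot6\cdot6^{-4}=\frac2{27}.
$$

This proves the inequality in (17). ∎
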